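\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{idea}{Main idea}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{quoted}{Theorem}

\DeclareMathOperator{\denssup}{\overline{dens}}

\begin{document}

\title{A short proof of the common upper frequent hypercyclicity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mestiri's criterion for common upper frequent hypercyclicity. One explicit sequence of parameters replaces the subdivision and the blocks of the original construction, and the residual set is written down directly. The argument shows that one of the four conditions of the criterion is redundant and that the family need only be locally bounded instead of continuous. We also give short proofs of her Birkhoff-type theorems and of her theorem on weighted shifts.
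\end{abstract}

\section{Introduction}

Let $T$ be an operator, that is, a continuous linear map, on a Fr\'echet space $X$. A vector is \textit{hypercyclic} for $T$ when its orbit meets every non-empty open set. Shkarin \cite{Shk-09} strengthened this notion by counting the visits. Write
\[
\denssup(A)=\limsup_{n\to\infty}\frac{\#(A\cap[0,n])}{n+1}
\]
for the \textit{upper density} of $A\subset\mathbb N_0$. Then $x$ is \textit{upper frequently hypercyclic} for $T$ when $\{m\geq0\mid T^mx\in V\}$ has positive upper density for every non-empty open set $V$. Bayart and Ruzsa \cite{BaRu-15} showed that these vectors form a residual set as soon as one exists, and Bonilla and Grosse-Erdmann \cite{BoGr-16} found the corresponding version of Birkhoff's transitivity theorem.

Given a family of operators $(T(\lambda))_{\lambda\in\Lambda}$, one looks for \textit{common} vectors, which have the property for all $\lambda$ at once. For hypercyclicity, Abakumov and Gordon \cite{AbGo-03} treated the multiples of the backward shift, and Costakis and Sambarino \cite{CoSa-04} obtained a general criterion; see also \cite[Chapter 11]{GrPe-11}. For upper frequent hypercyclicity the basic results are two theorems of Mestiri \cite{Mes-20}. Both concern \textit{continuous} families, those for which every map $\lambda\mapsto T(\lambda)x$ is continuous. The first one reads as follows.

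\begin{theorem}[Mestiri {\cite[Theorem 1]{Mes-20}}]\label{thm:birkhoff}
Consider a continuous family $(T(\lambda))_{\lambda\in\Lambda}$ of operators on a separable Fr\'echet space $X$, indexed by a $\sigma$-compact metric space. Assume that to each compact $K\subset\Lambda$ and each non-empty open $V\subset X$ there corresponds $\delta>0$ such that, for every $M\geq1$, the vectors $x$ satisfying
\[
\forall\,\lambda\in K,\ \exists\,n\geq M,\quad
\frac{\#\{0\leq m\leq n\mid T^m(\lambda)x\in V\}}{n+1}>\delta
\]
are dense in $X$. Then the family has a residual set of common upper frequently hypercyclic vectors.
\end{theorem}

The second one, which is our main subject, is the common upper frequent hypercyclicity criterion \cite[Theorem 7]{Mes-20}. Costa Jr., Ernst, Mestiri and Mouze \cite{CEMM-26} have recently shown that the logarithmic growth it allows is optimal. The only proof that we know is the original one. It subdivides the parameter interval, assigns a block of times to each piece, and estimates a double sum in order to check the hypothesis of Theorem~\ref{thm:birkhoff}. The blocks grow geometrically, with a ratio adjusted to the open sets involved. Theorem~\ref{thm:birkhoff} in turn rests on the joint continuity of the iterates and on a covering argument.

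We prove the criterion as Theorem~\ref{thm:criterion} below, with two simplifications. First, we let the parameter move at every instant, by an amount given by a formula. There is then no subdivision and there are no blocks: the vector is a single sum along an arithmetic progression. Secondly, we apply Baire's theorem to unions of translates of neighbourhoods of $0$. Hence Theorem~\ref{thm:birkhoff}, joint continuity and the covering argument are not needed. The statement obtained is stronger than the original, since continuity of the family is weakened to local boundedness and one condition is removed.

Several ingredients come from earlier work. Summing right inverses along an arithmetic progression with increasing parameters, and splitting the sum at the current time, is the method of \cite{CoSa-04}. Obtaining upper density from regularly spaced visits during a period proportional to its starting time is taken from \cite{Mes-20}. Adding vectors whose orbits tend to $0$ is the usual way to obtain a dense set, as in \cite{BoGr-16,Mes-20}. Equicontinuous subfamilies were used by B\`es and Menet \cite[Section 2]{BeMe-15} to construct common hypercyclic subspaces.

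Section~\ref{sec:birkhoff} contains a short proof of Theorem~\ref{thm:birkhoff}. The criterion is proved, independently of it, in Section~\ref{sec:criterion}. The last two sections recover the two remaining theorems of \cite{Mes-20}.

\section{The Birkhoff-type theorem for families of operators}\label{sec:birkhoff}

Besides Baire's theorem, we rely on one classical result \cite[Theorem 2.6]{Rud-91}.

\begin{quoted}[Banach--Steinhaus]
A pointwise bounded set of operators on a Fr\'echet space is equicontinuous.
\end{quoted}

\begin{definition}
A family $(T(\lambda))_{\lambda\in\Lambda}$ of operators on $X$ is \textit{locally bounded} if $\{T(\lambda)x\mid\lambda\in K\}$ is bounded for every $x\in X$ and every compact $K\subset\Lambda$.
\end{definition}

Continuous families are locally bounded, because compact sets are bounded. For a locally bounded family and a compact set $K$, the operators $T(\lambda)$, $\lambda\in K$, are equicontinuous by the Banach--Steinhaus theorem. By composition, so are their $m$-th powers for each fixed $m$.

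\begin{notation}
As in \cite{Mes-20}, we put $N_\lambda(x,V):=\{m\geq0\mid T^m(\lambda)x\in V\}$.
\end{notation}

The next proof is the standard argument that a projection along a compact space is a closed map. It is short because it works with the exceptional vectors.

\begin{proof}[Proof of Theorem \ref{thm:birkhoff}]
Given $K$, $V$, the corresponding $\delta$, and $M\geq1$, let $C(K,V,M)$ be the set of $x\in X$ for which some $\lambda\in K$ satisfies
\begin{equation}\label{eq:bad}
\#(N_\lambda(x,V)\cap[0,n])\leq\delta(n+1)\quad\text{for all }n\geq M.
\end{equation}
By hypothesis it has empty interior. Let $K$ run through a countable compact cover of $\Lambda$, $V$ through a countable base of $X$, and $M$ through $\mathbb N$. A vector which fails to be upper frequently hypercyclic for some $T(\lambda)$ lies in one of the resulting sets. So it is enough to show that $C(K,V,M)$ is closed.

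Let $x_j\to x$, where $(\lambda_j,x_j)$ satisfies \eqref{eq:bad} and $\lambda_j\in K$. Along a subsequence, $\lambda_j\to\lambda\in K$. Whenever $u_j\to u$, equicontinuity and continuity of the family give
\[
T(\lambda_j)u_j=T(\lambda_j)(u_j-u)+T(\lambda_j)u\longrightarrow T(\lambda)u.
\]
By induction, $T^m(\lambda_j)x_j\to T^m(\lambda)x$ for every $m$. Since $V$ is open, each finite set $N_\lambda(x,V)\cap[0,n]$ is contained in $N_{\lambda_j}(x_j,V)$ for large $j$. Thus $(\lambda,x)$ satisfies \eqref{eq:bad}.
\end{proof}

\section{The criterion for common upper frequent hypercyclicity}\label{sec:criterion}

Fix an $F$-norm $\Vert\cdot\Vert$ on $X$. We only use that $\Vert x-y\Vert$ is a metric which defines the topology.

\begin{definition}
Series $\sum_n u_{\alpha,n}$ depending on a parameter $\alpha$ converge \textit{unconditionally and uniformly} if each $\varepsilon>0$ admits an integer $s\geq1$ such that $\Vert\sum_{n\in F}u_{\alpha,n}\Vert<\varepsilon$ for all $\alpha$ and all finite sets $F$ of integers $\geq s$. Finite sums are completed by zeros.
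\end{definition}

\begin{theorem}[Common upper frequent hypercyclicity criterion]\label{thm:criterion}
Consider a locally bounded family $(T(\lambda))_{\lambda\in\Lambda}$ of operators on a separable Fr\'echet space $X$, indexed by a real interval. Assume that to each compact interval $K\subset\Lambda$ there correspond a dense set $X_0\subset X$ and maps $S_n(\lambda):X_0\to X$ $(n\geq0,\ \lambda\in K)$ such that every $x\in X_0$ has the following properties, all parameters being taken in $K$:
\begin{itemize}
\item[\textnormal{(i)}] $\sum_{n=0}^mT^m(\lambda)S_{m-n}(\mu_n)x$ converges unconditionally and uniformly with respect to $m\geq0$, $\lambda$ and $\mu_0\geq\dots\geq\mu_m$;
\item[\textnormal{(ii)}] $\sum_{n\geq0}T^m(\lambda)S_{m+n}(\mu_n)x$ converges unconditionally and uniformly with respect to $m\geq0$ and $\lambda\leq\mu_0\leq\mu_1\leq\cdots$;
\item[\textnormal{(iii)}] each $\varepsilon>0$ admits numbers $d_1\geq d_2\geq\dots>0$ with $\sum_{t\geq1}d_{2^t}=\infty$ such that
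\[
\Vert T^n(\lambda)S_n(\mu)x-x\Vert\leq\varepsilon
\quad\text{whenever } n\geq1 \text{ and } 0\leq\mu-\lambda\leq d_n.
\]
\end{itemize}
Then the family has a residual set of common upper frequently hypercyclic vectors.
\end{theorem}

This contains \cite[Theorem 7]{Mes-20}. There the family is continuous, and a fourth condition asks that $T^n(\lambda)x\to0$ uniformly on $K$ for $x\in X_0$. It is also required there that $\sum_td_{c^t}=\infty$ for every $c\in\mathbb N$, which for a monotone sequence amounts to the case $c=2$.

We use (i) and (ii) with the subscript of $S$ as the index of summation. They then say that for $x\in X_0$ and $\varepsilon>0$ there is an integer $s=s(x,\varepsilon)\geq1$ such that
\begin{equation}\label{eq:tails}
\Big\Vert\sum_{n\in F}T^m(\lambda)S_n(\mu_n)x\Big\Vert<\varepsilon
\quad\text{if}\quad
\begin{cases}
F\subset[0,m-s],\ \text{or}\\
F\subset[m+s,\infty)\text{ and }\lambda\leq\mu_m.
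\end{cases}
\end{equation}
Here $m\geq0$, $\lambda\in K$, the finite set $F\subset\mathbb N_0$ and the non-decreasing sequence $(\mu_n)_{n\geq0}$ in $K$ are arbitrary.

\begin{idea}
Let a parameter $\mu_n$ cross $K$ from left to right, with speed $d_{2n}/n$ at time $n$. This is fast enough to cross all of $K$, however late it starts. It is also slow enough that, having passed a point $\lambda$ at time $p$, the parameter stays within $d_{2p}$ of $\lambda$ until time $2p$.
\end{idea}

\begin{proof}
Fix $K=[a,b]$, $y\in X_0$ and $\varepsilon>0$. Let $s:=s(y,\varepsilon)$, and let $(d_n)$ be given by (iii) for $y$ and $\varepsilon$.

\smallskip
\textit{The parameters.} For $N\geq1$ put
\[
\mu_n:=\min\Big(b,\ a+\sum_{N\leq k\leq n}\frac{d_{2k}}{k}\Big),\qquad n\geq0.
\]
The series $\sum_kd_{2k}/k$ diverges, since its terms with $2^{t-1}<k\leq2^t$ add up to at least $d_{2^{t+1}}/2$. So $\mu_R=b$ for some $R\geq N$. Both $(\mu_n)$ and $R$ depend on $N$. Given $\lambda\in K$, let $p=p(N,\lambda)\in[N,R]$ be the first index $\geq N$ with $\mu_p\geq\lambda$. Then $\mu_{p-1}\leq\lambda$ (note that $\mu_{N-1}=a$), and therefore
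\begin{equation}\label{eq:window}
0\leq\mu_m-\lambda\leq\sum_{k=p}^{2p-1}\frac{d_{2k}}{k}\leq d_{2p}\leq d_m
\qquad\text{for }p\leq m<2p.
\end{equation}

\textit{The vectors.} Put
\[
z_N:=\sum_{n\in s\mathbb N\cap[N,2R)}S_n(\mu_n)y.
\]
The second case of \eqref{eq:tails}, with $m=0$ and $\lambda=a$, gives $\Vert z_N\Vert<\eta$ for any $\eta>0$ and $N\geq s(y,\eta)$. Thus $z_N\to0$. Moreover, for $\lambda\in K$ and $p=p(N,\lambda)$,
\begin{equation}\label{eq:visits}
\Vert T^m(\lambda)z_N-y\Vert<3\varepsilon\qquad\text{for }m\in s\mathbb N\cap[p,2p).
\end{equation}
Indeed, the term $n=m$ of $T^m(\lambda)z_N$ is within $\varepsilon$ of $y$ by \eqref{eq:window} and (iii). All other terms have $|n-m|\geq s$, and $\lambda\leq\mu_m$. So by \eqref{eq:tails} the sums over $n<m$ and over $n>m$ each contribute less than $\varepsilon$.

\smallskip
\textit{The residual set.} Put
\[
W_N:=\Big\{u\in X\ \Big|\ \sup_{\lambda\in K,\ N\leq m<2R}\Vert T^m(\lambda)u\Vert<\varepsilon\Big\},
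\qquad
G:=\bigcap_{M\geq1}\bigcup_{N\geq M}(z_N+W_N).
\]
Only finitely many powers occur in $W_N$, so this set is open by equicontinuity. Let $x\in X_0$. Condition (iii) with $n=1$ and $\mu=\lambda$ holds for every tolerance, whence $x=T(\lambda)S_1(\lambda)x$. The first case of \eqref{eq:tails}, with $F=\{1\}$ and the constant sequence $\lambda$, then yields
\[
\Vert T^m(\lambda)x\Vert=\Vert T^{m+1}(\lambda)S_1(\lambda)x\Vert<\varepsilon/2
\qquad\text{for }\lambda\in K,\ m\geq s(x,\varepsilon/2).
\]
So $x\in W_N$ for all large $N$, while $z_N+x\to x$. Each union in the definition of $G$ is therefore open and dense, and $G$ is residual.

Let $z\in G$ and $\lambda\in K$. For infinitely many $N$ we have $z-z_N\in W_N$. For these $N$ and $p=p(N,\lambda)\geq N$, \eqref{eq:visits} shows that $\Vert T^m(\lambda)z-y\Vert<4\varepsilon$ for at least $\lfloor p/s\rfloor$ integers $m<2p$. Hence
\[
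\denssup N_\lambda\big(z,B(y,4\varepsilon)\big)\geq\frac1{2s}>0.
\]
To conclude, intersect the sets $G$ as $K$ runs through countably many compact intervals covering $\Lambda$, $y$ through a countable dense subset of the corresponding $X_0$, and $\varepsilon$ through the positive rationals.
\end{proof}

\begin{remark}
On a Banach space, even local boundedness can be omitted from Theorem~\ref{thm:criterion}, since it served only to make $W_N$ open. Following \cite[Section 2]{BeMe-15}, write $K$ as the union of the sets $K_j:=\{\lambda\in K\mid\Vert T(\lambda)\Vert\leq j\}$. Restricting the supremum in $W_N$ to $\lambda\in K_j$ gives an open set. The proof then provides a residual set which works for all $\lambda\in K_j$, and we intersect over $j$.
\end{remark}

\section{Application to families of weighted shifts}

Suppose that $X$ has an unconditional basis $(e_n)_{n\geq0}$. The \textit{weighted shift} with weights $w=(w_n)_{n\geq1}$ is given by $B_w(\sum_nx_ne_n):=\sum_nw_{n+1}x_{n+1}e_n$. We recover \cite[Theorem 10]{Mes-20}, which is modelled on a theorem of Bayart and Matheron \cite{BaMa-07}. The verification follows Mestiri's, except that neither continuity nor the fourth condition has to be checked.

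\begin{theorem}[Mestiri]
Let $X$ be a Fr\'echet space with an unconditional basis $(e_n)_{n\geq0}$. For $\lambda$ in a real interval $\Lambda$, let $B_{w(\lambda)}$ be an operator on $X$ with positive weights. Assume that
\begin{itemize}
\item[\textnormal{(a)}] each $w_n(\lambda)$ is a non-decreasing function of $\lambda$;
\item[\textnormal{(b)}] $\sum_{n\geq1}(w_1(\lambda)\cdots w_n(\lambda))^{-1}e_n$ converges for each $\lambda$;
\item[\textnormal{(c)}] on each compact interval $K\subset\Lambda$, the functions $\log w_n$ admit Lipschitz constants $L_n>0$ whose sums $\psi(n):=L_1+\dots+L_n$ satisfy $\sum_t1/\psi(2^t)=\infty$.
\end{itemize}
Then $(B_{w(\lambda)})_{\lambda\in\Lambda}$ has a residual set of common upper frequently hypercyclic vectors.
\end{theorem}

\begin{proof}
Let $\sum u_n$ converge unconditionally. A finite sum $\sum_{n\in F}\theta_nu_n$ with $0\leq\theta_n\leq1$ is a convex combination of subsums of $\sum_{n\in F}u_n$. By local convexity, the series $\sum\theta_nu_n$ thus converge unconditionally and uniformly in $(\theta_n)$, and their sums form a bounded set. Fix $K=[a,b]$. Taking $u_n=w_{n+1}(b)x_{n+1}e_n$ and using (a), we see that the family is locally bounded.

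On $X_0:=\operatorname{span}\{e_\nu\mid\nu\geq0\}$ define linear maps by
\[
S_n(\mu)e_\nu:=\big(w_{\nu+1}(\mu)\cdots w_{\nu+n}(\mu)\big)^{-1}e_{\nu+n}.
\]
It suffices to check (i) and (ii) for $x=e_\nu$. In (i), the terms with $n>\nu$ vanish. In (ii), by (a), the $n$-th term equals $\theta_nS_n(a)e_\nu$ with $0\leq\theta_n\leq1$. Since $\sum_nS_n(a)e_\nu$ converges unconditionally by (b), the first paragraph applies.

For (iii), let $x=\sum_{\nu\leq J}x_\nu e_\nu$ and $d_n:=\eta/\psi(n+J)$, where $\eta>0$. If $0\leq\mu-\lambda\leq d_n$, then $B^n_{w(\lambda)}S_n(\mu)$ multiplies $x_\nu$ by
\[
\prod_{i=\nu+1}^{\nu+n}\frac{w_i(\lambda)}{w_i(\mu)}\in[\exp(-\eta),1].
\]
For small $\eta$ this moves $x$ by at most $\varepsilon$. Finally $d_{2^t}\geq\eta/\psi(2^{t+1})$ once $2^t\geq J$, so $\sum_td_{2^t}=\infty$ and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Extension to common $\mathcal A$-hypercyclicity}

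The argument of Section~\ref{sec:birkhoff} also proves the last theorem of \cite{Mes-20}. Let $\mathcal A$ be a collection of subsets of $\mathbb N_0$, stable under taking supersets. A vector $x$ is \textit{$\mathcal A$-hypercyclic} for $T(\lambda)$ if $N_\lambda(x,V)\in\mathcal A$ for every non-empty open $V$. We suppose that
\[
\mathcal A=\bigcup_{\delta\in D}\bigcap_{i\in I}\mathcal A_{\delta,i},
\]
where $I$ is countable and each member of $\mathcal A_{\delta,i}$ has a finite subset all of whose supersets belong to $\mathcal A_{\delta,i}$. The upper Furstenberg families of \cite{BoGr-16} have this form.

\begin{theorem}[Mestiri]
Let $X$, $\Lambda$ and the continuous family $(T(\lambda))_{\lambda\in\Lambda}$ be as in the first sentence of Theorem~\ref{thm:birkhoff}. Assume that to each compact $K\subset\Lambda$ and each non-empty open $V\subset X$ there corresponds $\delta\in D$ such that
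\[
E(K,V,i):=\{x\in X\mid N_\lambda(x,V)\in\mathcal A_{\delta,i}\text{ for all }\lambda\in K\}
\]
is dense for every $i\in I$. Then the family has a residual set of common $\mathcal A$-hypercyclic vectors.
\end{theorem}

\begin{proof}
Let $x_j\to x$, with $N_{\lambda_j}(x_j,V)\notin\mathcal A_{\delta,i}$ and $\lambda_j\in K$. We may assume that $\lambda_j\to\lambda\in K$. As in the proof of Theorem~\ref{thm:birkhoff}, each finite subset of $N_\lambda(x,V)$ is contained in some $N_{\lambda_j}(x_j,V)$. Hence $N_\lambda(x,V)\notin\mathcal A_{\delta,i}$, and the dense set $E(K,V,i)$ is open. Intersecting over $i\in I$, over $K$ in a countable compact cover of $\Lambda$ and over $V$ in a countable base of $X$ gives the required residual set.
\end{proof}

\end{document}
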